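# Two limit cycles for almost all parameters of the ultradiscrete Hopf bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The max-plus model of ultradiscrete Hopf bifurcation is analysed with both of its slopes free, over the whole range in which its fixed point is a spiral source. After the bifurcation, every orbit except the fixed point falls in finite time on a convex polygon, possibly with one segment attached. Unless the whole polygon is periodic, there are at most two limit cycles. For an open set of slopes of full Lebesgue measure there are exactly two, one stable and one unstable. In an explicit region containing all integer slopes, algebraic slopes make every orbit eventually periodic. In the Sel'kov family, the slopes without a limit cycle form an uncountable set of Hausdorff dimension zero.

---

Ultradiscretization turns a subtraction-free difference equation into a piecewise linear one [1]. Ohmori and Yamazaki applied it to the Sel'kov and Lengyel models. They obtained a max-plus system in which a stable fixed point gives way to two cycles of period seven, which absorb all orbits but the fixed point [2,3]. They later allowed general slopes and found windows of parameters with a pair of cycles making one turn per period [4,5]. In the gaps between the windows they observed longer cycles, which they called quasi-periodic, and reported that the pair disappears. These works neither bound the number of cycles nor determine the fate of all orbits for general slopes.

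Related maps occur elsewhere. Hommes reduced the two-dimensional Hicks trade cycle model to a circle map [6]. Szalai and Osinga found invariant polygons in the border-collision normal form with a zero determinant [7], a family studied further by Simpson [8]. We use this idea of reduction, and we count cycles through break points as is done for two-slope circle maps [9]. Almost sure mode locking is known in the space of two-slope circle homeomorphisms [10] and in a translation family of them [11]. Those results do not cover the family below, in which the circle itself changes with the parameters.

In this letter we show that the two-cycle picture of [2] holds for almost all slopes, including those in the gaps. We first construct the attractor and count its cycles. We then prove that parameters without cycles are exceptional.

Consider the system of [5],

$$X_{n+1}=Y_n+\max(0,TX_n),\qquad Y_{n+1}=B-\max(0,DX_n), \tag{1}$$

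with $(T,D)$ in $\Omega=\{D>1,\ 0\le T<2\sqrt D\}$. The model of [2] is $T=D=2$, and the Sel'kov family is $T=D$. Write

$$D=r^2,\qquad T=2r\cos\theta,\qquad \lambda=re^{i\theta},\qquad r>1,\quad 0<\theta\le\pi/2 .$$

A *cycle* is a periodic orbit that is not a fixed point. The *reset region* $\Omega_{\rm r}\subset\Omega$ is defined by

$$\sum_{j=1}^n r^{-j}\sin j\theta>0\quad\text{for all } n\ge1. \tag{2}$$

**Theorem 1.** Let $(T,D)\in\Omega$.

(a) If $B\le0$, every orbit reaches $(B,B)$ within $\lceil\pi/\theta\rceil+2$ steps.

(b) If $B>0$, every orbit except the fixed point falls in finite time on an invariant set made of a convex polygon and at most one attached segment. The motion there has a rotation number $\rho(T,D)$, which is continuous on $\Omega$. If $\rho$ is irrational, there is no cycle. If $\rho=p/q$ in lowest terms, every such orbit converges to a cycle of period $q$, and either there are at most two cycles or the whole polygon is periodic.

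**Theorem 2.** Let $B>0$. For $(T,D)$ in an open subset of $\Omega$ of full Lebesgue measure there are exactly two cycles: an asymptotically stable cycle $\mathcal C$ and an unstable cycle $\mathcal C_s$. Every orbit except the fixed point converges to $\mathcal C$ or lands on $\mathcal C_s$ in finite time.

**Theorem 3.** Let $B>0$. The region $\Omega_{\rm r}$ contains every point of $\Omega$ with $T=0$, with $1\le T\le D$, or with $T\ge2$.

(a) If $(T,D)\in\Omega_{\rm r}$ and $T,D$ are algebraic, there are one or two cycles, and every orbit except the fixed point lands on one of them in finite time.

(b) On the line $T=D=R$, $1<R<4$, the rotation number takes every value in $(0,1/6]$. The conclusion of Theorem 2 holds, with absorption in finite time, for all $R$ outside a set of Hausdorff dimension zero.

Put $u_n=\max(0,X_n)$. For $n\ge1$,

$$X_{n+1}=B+Tu_n-Du_{n-1},\qquad Y_{n+1}=B-Du_n .$$

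Thus $(X_{n+1},Y_{n+1})$ is an invertible affine function of $(x,y)=(u_{n-1},u_n)$. It suffices to study

$$G(x,y)=\bigl(y,\ \max(0,B+Ty-Dx)\bigr)$$

on the quadrant $Q=\{x,y\ge0\}$. We call $\{y=0\}$ the *axis* and denote the switching line $B+Ty-Dx=0$ by $\Sigma$.

**(Region I)** Where $B+Ty-Dx\ge0$, $G$ is the affine map $L(x,y)=(y,B+Ty-Dx)$.

**(Region II)** Elsewhere $G$ is $L$ followed by vertical projection onto the axis. We call such a step *clipped*.

We also use the following polynomials in $T,D$:

$$A_n=r^{n-1}\frac{\sin n\theta}{\sin\theta},\qquad S_n=A_1+\dots+A_n,\qquad S_{-1}=S_0=0 .$$

**(i)** Let $B\le0$. If $X_2,\dots,X_{n-1}>0$, then $X_n=u_1A_n-Du_0A_{n-1}+BS_{n-1}$. For $n=\lceil\pi/\theta\rceil$ this is nonpositive, because $A_1,\dots,A_{n-1}>0\ge A_n$. Hence $u_j=0$ for some $2\le j\le n$. Then $u_{j+1}=0$ and $(X_{j+2},Y_{j+2})=(B,B)$. This proves Theorem 1(a).

**(ii)** Let $B>0$. By scaling, we take $B=1$ from now on.

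**(ii-a)** We first construct the polygon. Put $\bar u=1/(1-T+D)$ and define a complex coordinate $z$ by

$$y=\bar u\,(1-\operatorname{Re}z),\qquad x=\bar u\,\bigl(1-\operatorname{Re}(z/\lambda)\bigr).$$

Then $L$ is $z\mapsto\lambda z$, and the axis is $\operatorname{Re}z=1$. With $H=\{y\ge0\}$, set

$$K_n=\bigcap_{j=0}^nL^jH=\{\operatorname{Re}(\lambda^{-j}z)\le1,\ 0\le j\le n\},\qquad K=\bigcap_nK_n .$$

We have $K_1=Q$, $K_{n+1}=H\cap LK_n$ and $K=H\cap LK$.

The directions $j\theta$ go round the circle in steps of at most $\pi/2$, so $K_n$ is bounded for large $n$. Since $\lambda^{-j}\to0$, it follows that $K=K_{n_0}$ for some $n_0$. So $K$ is a convex polygon containing the unit disc. Let $\Gamma=\partial K$, and let $E=[x_-,x_+]\times\{0\}$ be its side on the axis. The point $z=1$ is interior to $E$.

Two points of $K$ will be needed. Some side of $K$ lies on the $L^j$-image of the axis with $j\ge1$. Since $L^{-1}K\subset K$, pulling it back gives a point $P_0=(0,s)\in K$ and then the point $((1-s)/D,0)\in K$. In particular $x_-\le1/D$. Also, the point $P_1$ with $z=-\lambda$ lies in $K$, and its abscissa is $2\bar u>1/D$.

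**Lemma 1.** Let $n\ge1$ and $(x,y)\in LK_n$ with $y\le0$. If $x\le1/D$, then $(x,0)\in K_{n+1}$. If $x>1/D$, then $K_{n+1}$ contains $(1/D,0)$ and a point of the axis to its right.

*Proof.* The set $LK_n$ is convex and contains $K$, and $x\ge0$. In the first case, $(x,0)$ lies between $(x,y)$ and a point of the segment $P_0P_1$. In the second, the segment from $(x,y)$ to $P_1$ meets the axis to the right of $1/D$, while $(x_-,0)\in K_{n+1}$. ∎

Let $\hat G$ agree with $G$, except that a clipped image $(x,0)$ with $x>1/D$ is replaced by $(1/D,0)$. Lemma 1 gives $\hat G(K_n)\subset K_{n+1}$. Since $G$ sends every $(x,0)$ with $x\ge1/D$ to the origin, $G\circ\hat G=G^2$. Hence $G^{n_0}(Q)\subset G(K)$. By Lemma 1 there are two cases.

- If $x_+\le1/D$, then $G(K)\subset K$.
- If $x_+>1/D$, then $G(K)\subset K\cup W$, where $W=\{(x,0):x\ge x_+\}$. Moreover $G(W)$ is the origin, which equals $L(1/D,0)$ and so lies in $K$.

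No other point is mapped to the fixed point $z=0$, and $L$ drives every $z\ne0$ to infinity. So every other orbit is clipped infinitely often, and it eventually lands on $E$ or, in the second case, on $W$.

The map $L$ sends $\Gamma$ onto $\partial(LK)$ and preserves orientation. The part of $\partial(LK)$ with $y>0$ is $\Gamma\setminus E$. The rest is a convex arc $\Lambda$ from $(x_+,0)$ to $(x_-,0)$. By Lemma 1, $x\ge x_-$ on $\Lambda$, so by convexity $\min(x,x_+)$ is nonincreasing along $\Lambda$. Define $f:\Gamma\to\Gamma$ as $L$, followed on $\Lambda$ by $(x,y)\mapsto(\min(x,x_+),0)$. This is a continuous monotone circle map of degree one.

If $x_+\le1/D$, then $f=G$ on $\Gamma$. In this case $\Lambda$ has no vertical segment: the leftmost side $LE$ of $LK$ lies in $H$, and the rightmost points have $x\ge2\bar u$. Hence $f$ is a homeomorphism.

If $x_+>1/D$, then $f$ differs from $G$ only by collapsing $W$ to its endpoint. Hence $G^{n+1}=G\circ f^n$ on $\Gamma$, and the cycles of $G$ and $f$ correspond one to one. The invariant set $G(\Gamma)$ consists of $\Gamma$ and a possibly trivial segment of $W$.

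In the coordinate $\arg z$, the map $f$ depends continuously on $(T,D)$. Hence so does its rotation number $\rho$, normalized so that an unclipped step makes $\theta/2\pi$ of a turn. The standard theory of monotone circle maps now gives all of Theorem 1(b) except the number of cycles.

We next identify the two cases. The ordinate $w_n$ of $L^{-n}(1/D,0)$ satisfies $Dw_{n+1}=1+Tw_n-w_{n-1}$ with $w_{-1}=w_0=0$. It therefore equals the sum in (2) divided by $r\sin\theta$. If $x_+>1/D$ then $x_-=0$, so $x_+>1/D$ holds exactly when $(1/D,0)$ is interior to $E$. This means that $w_n>0$ for all $n\ge1$. Thus

$$\Omega_{\rm r}=\{x_+>1/D\}.$$

For $T=0$, (2) is an alternating sum and is positive. For $T\ge2$, the point $z=1$ has abscissa $\bar u(1-T/2D)\ge1/D$, so $x_+>1/D$. For $1\le T\le D$, put $v_n=1-w_n/\bar u$ and $d_n=v_n-v_{n-1}$. Then $v_{-1}=v_0=1$ and

$$Dv_{n+1}=(T-1)v_n+d_n,\qquad Dd_{n+1}=-(D-T)v_n-v_{n-1}.$$

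Induction gives $|d_n|\le(D-T+1)/D$ and $|v_n|<1$ for $n\ge1$, so $w_n>0$. This proves the first assertion of Theorem 3.

The complement of $\Omega_{\rm r}$ has interior points. Indeed, as $r\to1$ we have $v_n\to\cos((n+\frac12)\theta)/\cos(\theta/2)$, which exceeds $1$ for some $n$ when $\theta/\pi$ is irrational.

**(ii-b)** Now we count the cycles for $(T,D)\in\Omega_{\rm r}$. Let $U$ be the piecewise linear interpolation of $S_n$, and put $\gamma(t)=(U(t-1),U(t))$. Then $\gamma(s)=(0,s)$ for $0\le s\le1$, and $L\gamma(t)=\gamma(t+1)$.

Let $t_0$ be the first positive zero of $U$. The origin lies in $K$, so $\gamma$ traces $\Gamma$ monotonically from the origin to $\gamma(t_0)=(x_+,0)$. Consequently $U$ is unimodal on $[0,t_0]$, and

$$U(t_0-1)=x_+>1/D,\qquad U(t_0+1)=1-Dx_+<0 .$$

As $U$ has at most one corner between $t_0$ and $t_0+1$, it is nonpositive on that interval. Hence

$$G^2\gamma(t)=\gamma(\varphi(t)),\qquad \varphi(t)=\max(0,1-DU(t)),\qquad t_0-1\le t\le t_0 .$$

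The function $\varphi$ vanishes on an initial interval and then increases strictly to $1$. Extend it by $\varphi(t+1)=\varphi(t)+1$. Define the integer $N$ by $N<t_0\le N+1$, and put $h(s)=\varphi(s+N)$.

Modulo $1$, $h$ is the return map to the segment $\{(0,s):0\le s\le 1\}$ with its ends identified. It equals $0$ on a closed arc $Z$ and increases strictly elsewhere. For $s\in[0,1)$, a return takes $N+2$ steps if $h(s)<1$ and $N+1$ steps otherwise. The rotation number $\alpha$ of $h$ therefore satisfies

$$1/\rho=N+2-\alpha. \tag{3}$$

If $S_N\ge1/D$, then $0\in Z$, $\alpha=0$, and $h$ has a single slope outside $Z$. These are the windows of [4,5]. For example, $T=D=2$ gives $N=5$ and $h(s)=16s-1$ on $[\frac1{16},\frac18]$. The fixed points $0$ and $\frac1{15}$ of $h$ are the two 7-cycles of [2].

If $S_N<1/D$, then $S_{N+1}<0$, and on $[0,1]$

$$h(s)=\begin{cases}\delta+m_0s&\text{left of }Z,\\ 1&\text{on }Z,\\ 1+\delta+m_1(s-1)&\text{right of }Z,\end{cases} \tag{4}$$

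where

$$\delta=1-DS_N,\qquad m_0=D(S_N-S_{N+1}),\qquad m_1=D(S_{N-1}-S_N).$$

Here $|Z|=1-(1-\delta)/m_0-\delta/m_1>0$. Also $0<h(s)-s<1$, so $h$ has no fixed point modulo $1$. The value $\alpha=\frac12$ gives period $2N+3$, as in the cycles observed in [4].

Let $\alpha$ be rational. A cycle of $h$ that meets $Z$ passes through $0$, so there is at most one such cycle.

Suppose that some cycle of $h$, of period $n$, avoids $Z$. The $n$ arcs between its points are permuted cyclically. One of them, $J$, contains $Z$, and $h(J)$ contains $0$. On the arc $h^2(J)$, the graph of $h^n$ has three pieces: increasing, flat, increasing. The corner of (4) at $0$ adds no piece, because it coincides with the flat value.

Both outer slopes equal the multiplier $\mu$ of the cycle, and $\mu>1$ because the arc is mapped onto itself. So the arc contains exactly one further periodic point, which lies inside the flat piece. There are then exactly two cycles, with multipliers $\mu$ and $0$. Every orbit of $h$ off the first reaches the second in finite time.

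If no cycle avoids $Z$, there is just one cycle, and $h^n$ is constant on one side of a point of it. All orbits approach the cycle from that side, and so reach it in finite time. In this case the cycle passes through an endpoint of $Z$, since a cycle attracting from both sides would force another. The corresponding cycle of $G$ then meets $\Sigma$.

**(ii-c)** Let $(T,D)\notin\Omega_{\rm r}$ and $\rho=p/q$. The line $\Sigma$ meets $\Gamma$ in two points $b_1,b_2$, the preimages of the ends of $E$. Assume that the set $\mathrm{Per}$ of periodic points of $f$ is not all of $\Gamma$, and call the components of its complement *gaps*.

Suppose that none of the $q$ images of some gap contains $b_1$ or $b_2$. Each image then lies on one side of $\Sigma$, and at least one is clipped, since $L$ has no cycles. So one image is a segment of $E$ on which $G^q$ is affine and fixes both ends. Then $G^q$ is the identity there, which is absurd. Hence every orbit of gaps contains $b_1$ or $b_2$, and there are at most two such orbits.

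Suppose next that some component of $\mathrm{Per}$ is an arc. If the orbit of one of its ends avoided $\Sigma$, then $G^q$ would be affine near that end and would fix a segment ending there. It would also fix a prolongation of the segment. Since all cycles lie on $\Gamma$, this contradicts the maximality of the arc. So the two ends, which lie on different cycles, have orbits through $b_1$ and $b_2$. No gap can then contain either point, a contradiction.

Thus $\mathrm{Per}$ is finite, and there are as many cycles as orbits of gaps. This completes the proof of Theorem 1.

**(ii-d)** Here we study irrational $\rho$ in $\Omega_{\rm r}$, where $h$ must have the form (4). The link between such maps and Hecke–Mahler series is due to Laurent and Nogueira, who treat the inverse maps [12]. We derive the identity that we need.

Since $|Z|>0$, one of $m_0,m_1$ exceeds $1$. Reflection of the circle replaces $(\delta,m_0,m_1,\alpha)$ by $(1-\delta,m_1,m_0,1-\alpha)$, so we may assume $m_0>1$. Put

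$$z_1=\frac1{m_0},\quad z_2=\frac{m_0}{m_1},\quad \omega_j=z_1^jz_2^{\lfloor j\alpha\rfloor},\quad e_j=\lfloor(j+1)\alpha\rfloor-\lfloor j\alpha\rfloor .$$

As there is no cycle, the orbit of $0$ avoids $Z$. The arcs $h^{-j}(\operatorname{int}Z)$ are disjoint and avoid $0$, so each is mapped affinely onto the preceding one. The $j$th has length $|Z|z_1^jz_2^{k_j}$, where $k_j$ counts the uses of the right branch, and $k_j-j\alpha$ is bounded. These lengths are summable, so $z_1z_2^\alpha<1$.

The points $s_j=h^j(0)-\lfloor j\alpha\rfloor$ lie in $[0,1)$ and satisfy $s_{j+1}=\delta+m_{e_j}(s_j-e_j)$. Also $\omega_{j+1}=\omega_j/m_{e_j}$. Therefore

$$\omega_{j+1}s_{j+1}-\omega_js_j=\delta\omega_{j+1}-e_j\omega_j .$$

Put $\Xi=\sum_{j\ge0}e_j\omega_j$ and $\Xi'=\sum_{j\ge1}\omega_j$. Summing the last two relations over $j$ gives

$$\Xi'=\frac{1+\Xi'}{m_0}+\Bigl(\frac1{m_1}-\frac1{m_0}\Bigr)\Xi,\qquad \Xi=\delta\,\Xi' .$$

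Eliminating $\Xi'$, we obtain

$$\Phi_\alpha(T,D):=\sum_{j\ge0}e_j\omega_j-\frac{\delta}{m_0|Z|}=0. \tag{5}$$

Now $e_j=1$ exactly when $j+1=\lceil k/\alpha\rceil$ for some $k\ge1$. Hence

$$\sum_{j\ge0}e_j\omega_j=\frac{1-z_1}{z_1z_2}F_\alpha(z_1,z_2),\qquad F_\alpha(z_1,z_2)=\sum_{j\ge1}\sum_{k=1}^{\lfloor j\alpha\rfloor}z_1^jz_2^k .$$

We use the theorem of Loxton and van der Poorten [13], in the form stated in [14]: *if $\alpha\in(0,1)$ is irrational and $z_1,z_2$ are algebraic with $0<|z_1|<1$ and $0<|z_1z_2^\alpha|<1$, then $F_\alpha(z_1,z_2)$ is transcendental.* So (5) is impossible for algebraic $T,D$. Together with (ii-b), this proves Theorem 3(a).

We next bound the size of the set of irrational parameters, in the spirit of Veerman's theorem for maps with a flat piece [15]. Fix $(T_0,D_0)\in\Omega_{\rm r}$ with irrational $\alpha=\alpha_0$. Nearby, $N$ is constant and $\delta,m_0,m_1$ are polynomials in $T,D$. For irrational $\alpha$ near $\alpha_0$, the functions $\Phi_\alpha$ are holomorphic on a fixed complex neighbourhood of $(T_0,D_0)$, on which $|\omega_j|\le Ce^{-cj}$.

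Group the numbers $\alpha$ by the values $\lfloor j\alpha\rfloor$, $j\le n$. There are at most $n^2$ classes, and within a class the functions $\Phi_\alpha$ differ by at most $Ce^{-cn}$. In particular $\Phi_\alpha\to\Phi_{\alpha_0}$ uniformly as $\alpha\to\alpha_0$.

The function $\Phi_{\alpha_0}$ is nonzero at nearby real algebraic points. Choose a real line through $(T_0,D_0)$ on which it does not vanish identically, and let $M$ be the order of its zero. If $T_0=D_0$, the line $T=D$ is such a line.

Let $t$ be a coordinate on this line or a nearby parallel one. By Hurwitz's theorem and the minimum modulus principle, for $\alpha$ near $\alpha_0$ the function $\Phi_\alpha$ has $M$ zeros $t_i$ in a fixed small disc, and $|\Phi_\alpha(t)|\ge c\prod_i|t-t_i|$ there. Take one $\alpha$ from each class. By (5), the nearby irrational parameters on the line are covered, for every $n$, by $Mn^2$ intervals of length $Ce^{-cn/M}$. They therefore have Hausdorff dimension zero.

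This applies to the line $T=D$. By Fubini's theorem it also shows that $\rho$ is rational almost everywhere in $\Omega_{\rm r}$.

**(ii-e)** Before treating the remaining parameters, we discard some algebraic curves. Put $\sigma_n=-DA_{n-1}$.

**Lemma 2.** Outside a countable union of algebraic curves in $\Omega$, the following hold.

(G1) No cycle meets $\Sigma$ or has multiplier $1$.

(G2) $x_+\ne1/D$, and if $x_+<1/D$, no iterate of $G$ maps one end of $E$ to the other.

(G3) $\sigma_{k+l}\ne\sigma_k\sigma_l$ for all $k,l\ge1$.

On the line $T=D$, (G1) fails at only countably many points.

*Proof.* Along an orbit write $u_n=\chi_nX_n$ with $\chi_n\in\{0,1\}$, so that

$$X_{n+1}=1+T\chi_nX_n-D\chi_{n-1}X_{n-1}. \tag{6}$$

For a periodic word $\chi$, (6) is a square linear system. At $T=D=0$ its determinant is $\pm1$ and its solution is $X_n\equiv1$. So the determinant and the numerators in Cramer's rule are nonzero polynomials, even on the line $T=D$. Where none of them vanishes, $1$ is not a multiplier and no $X_n$ is zero. This gives (G1).

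Each end of $E$ other than the origin is the $L^k$-image of a point of $E$, for some $k\ge2$. So a failure of (G2) gives an orbit with $\chi_0=0$, $X_1=s$ and $\chi_1=\dots=\chi_{k-1}=1$, on which $X_k=X_j=0$ for some $j>k$.

By (6), $X_n=\xi_ns+\xi_n'$ with polynomial coefficients. Give $T$ weight $1$ and $D$ weight $2$. Then $\xi_n$ is homogeneous of weight $n-1$, $\xi_k=A_k$, and $\xi_n'$ has constant term $1$ for $n\ge2$. The parameters must be a zero of $\xi_k\xi_j'-\xi_j\xi_k'$. This polynomial is nonzero, since its part of lowest weight is $A_k$. This gives (G2).

Finally, $D^2$ divides $\sigma_k\sigma_l$ but not $\sigma_{k+l}$, which gives (G3). ∎

**(ii-f)** We now show that $\rho$ is rational almost everywhere outside $\Omega_{\rm r}$. The approach through the sizes of locking intervals goes back to Khanin and Vul, who treated maps with one break [16].

Fix $r$, and let $\Theta$ be the open set of $\theta$ with $x_+<1/D$. There $T<2$, and $f=G$ is a homeomorphism of $\Gamma$. Measure $\Gamma$ by arc length in the $z$-plane, and write points of $E$ as $z=1+i\eta$. A first return to $E$ that takes $n$ steps is given by

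$$g_n(\eta)=\operatorname{Im}\zeta+(\operatorname{Re}\zeta-1)\cot\theta,\qquad \zeta=\lambda^n(1+i\eta),\qquad \operatorname{Re}\zeta\ge1 .$$

Its slope is $\sigma_n$. The slopes that occur are positive, since $f$ preserves orientation. The condition $x\ge0$ reads $g_n\le(r-\cos\theta)/\sin\theta$, and hence

$$\frac{\partial g_n}{\partial\theta}=n(1-g_n\cot\theta)+(n-1)\frac{\operatorname{Re}\zeta-1}{\sin^2\theta}\ \ge\ 1-\frac T2>0. \tag{7}$$

Suppose that $\eta$ and $f^q(\eta)$ are interior to $E$. Then $f^q(\eta)$ is a composition of maps $g_n$ and is continuous and piecewise analytic in $\theta$. By (7), it is locally strictly increasing in $\theta$. Thus the displacement of $z=1$ under $f^q$, minus $p$ turns, can cross zero only upwards. It follows that $\rho$ is nondecreasing on each component of $\Theta$, and so has a finite derivative almost everywhere. By Lemma 2 and Fubini's theorem, it remains to prove the following.

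**Lemma 3.** If $\theta_0\in\Theta$ satisfies (G2) and (G3), and $\rho_0=\rho(\theta_0)$ is irrational, then $\rho$ has no finite derivative at $\theta_0$.

*Proof.* Let $p_n/q_n$ be the convergents of $\rho_0$ and $a_n$ its partial quotients. Constants $c,C>0$ do not depend on $n$ or on $\theta$ near $\theta_0$, and $\asymp$ means equality up to such factors.

*Step 1: the slopes of $f^{q_n}$.* A piecewise linear circle homeomorphism with irrational rotation number is conjugate to the rotation, and its derivatives $(f^{q_n})'$ are bounded above and below (Denjoy's theorem and inequality, [17, Ch. VI]). At $\theta_0$, the side $E$ corresponds to an arc of length $\beta$, and (G2) gives $\beta\notin\mathbb Z+\mathbb Z\rho_0$.

By the three-gap theorem [18], the pairs (steps, turns) of the first returns to $E$ take exactly three values

$$(k,k'),\quad(l,l'),\quad(k+l,k'+l'),\qquad\text{with }k\rho_0-k'>0>l\rho_0-l' .$$

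No other value occurs for $\theta$ near $\theta_0$. Indeed, return times stay bounded, because at $\theta_0$ every orbit enters the interior of $E$. A limit of first returns as $\theta\to\theta_0$ is an orbit segment from $E$ to $E$ that avoids the interior of $E$ in between. By (G2) it contains at most one end of $E$, so a slight shift turns it into a first return.

In particular, $f$ has slope $r$ on the unclipped arc, and slopes $\sigma_j/r^{j-1}$, $j=k,l,k+l$, on three pieces of the clipped arc. So the variation of $\log f'$ is uniformly bounded.

Consider an orbit segment from $E$ to $E$ with $q$ steps, $p$ turns and $\ell$ returns. Write $(q,p)=n_1(k,k')+n_2(l,l')$, where $n_1,n_2$ are linear functions of $(q,p)$. Exactly $n_1+n_2-\ell$ of the returns are of the third type. The slope along the segment is therefore $\mu=\sigma_k^{n_1}\sigma_l^{n_2}\sigma^{n_1+n_2-\ell}$, where $\sigma=\sigma_{k+l}/(\sigma_k\sigma_l)$. By (G3), $\sigma\ne1$, so

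$$\log\mu=\bigl(q\psi_1(\theta)+p\psi_2(\theta)-\ell\bigr)\log\sigma(\theta), \tag{8}$$

with $\psi_1,\psi_2$ analytic near $\theta_0$.

At $\theta_0$, with $(q,p)=(q_n,p_n)$, the left side of (8) is bounded and $\ell/q_n\to\beta$. Hence $\psi_1(\theta_0)+\rho_0\psi_2(\theta_0)=\beta$. Let $\ell_n$ be an integer nearest to $q_n\psi_1(\theta_0)+p_n\psi_2(\theta_0)$, and let $\epsilon_n$ be the distance between them.

If $a_{n+1}\epsilon_n\to0$, then $\ell_{n+1}=a_{n+1}\ell_n+\ell_{n-1}$ for large $n$. This forces $\ell_n=i_1q_n+i_2p_n$ with fixed integers $i_1,i_2$. Then $\beta=i_1+i_2\rho_0$, which is false. Therefore

$$\epsilon_n\ge c/a_{n+1}\quad\text{for infinitely many }n. \tag{9}$$

*Step 2: distortion.* Write $p/q=p_n/q_n$ and $p'/q'=p_{n-1}/q_{n-1}$. We assume $p/q>\rho_0$; the other case is the mirror image. In a fixed small neighbourhood of $\theta_0$, let $\theta_n>\theta_0$ be the first parameter with $\rho=p/q$, or the right end of the neighbourhood if there is none. For $\theta\in[\theta_0,\theta_n)$,

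$$0<p-q\rho<q'\rho-p',\qquad \frac1{2q}<q'\rho-p'<\frac1q .$$

Let $I(P)$ be the arc from $P$ forward to $f^{q'}P$. It is contained in the corresponding arc for any fixed earlier convergent on the same side. So all these arcs are short if the neighbourhood is small and $n$ is large.

The arcs $f^jI(P)$ with $0\le j<q$ have disjoint interiors, and those with $0\le j<2q$ cover $\Gamma$. These are the usual properties of the dynamical partition. They also hold for rational $\rho$ in our range, whose denominator is at least $q+q'$. Hence $f^j$ has bounded distortion on $I(P)$ for $j\le2q$.

Let $t\in\{q,q'\}$. Every point of $\Gamma$ is $f^jP'$ with $P'\in I(P)$ and $j<2q$. The points $P'$ and $f^tP'$ lie in a common arc $I(\cdot)$, so

$$(f^t)'(f^jP')=(f^t)'(P')\,\frac{(f^j)'(f^tP')}{(f^j)'(P')}\asymp(f^t)'(P')\asymp(f^t)'(P).$$

As $(f^t)'$ has mean $1$, we get $(f^q)'\asymp(f^{q'})'\asymp1$. Let $J=I(P)$ for the point $P$ with $z=1$. It follows that $|I(\eta)|\asymp|J|$ for $\eta\in J$. The arcs are short, so $J$ and its images under $f^q$ and $f^{q'}$ lie in the interior of $E$.

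*Step 3: the approach of $\rho$ to $p/q$.* Put $\Delta(\eta)=\eta-f^q(\eta)>0$ for $\eta$ near $0$. The orbit of $\eta$ returns to $E$ at least $q/(k+l)$ times in $q$ steps, say at times $j_i$. By (7), Step 2 and the Cauchy–Schwarz inequality,

$$-\frac{\partial\Delta}{\partial\theta}\ \ge\ c\sum_i\frac{(f^q)'(\eta)}{(f^{j_i})'(\eta)}\ \ge\ c\sum_i\frac{|I(\eta)|}{|f^{j_i}I(\eta)|}\ \ge\ cq^2|I(\eta)| .$$

By (7), $|I(\eta)|$ increases with $\theta$. Put $\tau=\theta_n-\theta$ and integrate from $\theta$ to $\theta_n$. Using also $\Delta(\eta)\le|I(f^q\eta)|$, we obtain

$$cq^2\tau|J|\le\Delta(\eta)\le C|J|,\qquad \eta\in J. \tag{10}$$

In particular $q^2\tau\le C$. So for large $n$ the parameter $\theta_n$ is not the end of the neighbourhood, and $\rho(\theta_n)=p/q$.

Let $y_0$ be the forward end of $J$, put $y_{i+1}=f^q(y_i)$, and let $M$ be the last index with $y_M\in J$. Then $y_{M+1}$ lies behind $z=1$, so

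$$(M+1)(p-q\rho)\ge q'\rho-p'>\frac1{2q}. \tag{11}$$

Each of $b_1,b_2$ is interior to at most one of the arcs $f^jJ$, $0\le j<q$. So $f^q$ has at most three affine pieces on $J$. One piece therefore contains $M'\ge(M-2)/3$ consecutive intervals $[y_{i+1},y_i]$. Their lengths form a geometric progression whose ratio is the slope $\mu$ of that piece.

Suppose that $|\log\mu|\ge\epsilon$ on every piece, where $0\le\epsilon\le1$. Adding the lengths, starting from the shortest, and using (10), we find

$$cq^2\tau\Bigl(M'+\tfrac12\epsilon M'(M'-1)\Bigr)\le1 .$$

Since $q^2\tau\le C$, this bounds $M+1$ by both $C/(q^2\tau)$ and $C/(q\sqrt{\epsilon\tau})$. Then (11) gives

$$\frac pq-\rho(\theta)\ \ge\ c\max\Bigl(\tau,\ \frac{\sqrt{\epsilon\tau}}q\Bigr). \tag{12}$$

*Step 4: conclusion.* Put $d=\theta_n-\theta_0$. Inequality (12) with $\theta=\theta_0$ and $\epsilon=0$ gives

$$d\le C\,(p/q-\rho_0)\le\frac{C}{a_{n+1}q^2}.$$

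So $q\psi_1+p\psi_2$ varies on $[\theta_0,\theta_n]$ by at most $Cqd=o(1/a_{n+1})$. By (8) and (9), for infinitely many $n$ we may take $\epsilon=c/a_{n+1}$ throughout this interval, and then $\epsilon\ge cq^2d$. For any $\nu\in(0,1)$, (12) with $\tau=\nu d$ now yields

$$\rho(\theta_n)-\rho(\theta_n-\nu d)\ge c\sqrt\nu\,d,$$

with $c$ independent of $\nu$. If a finite derivative $\rho'(\theta_0)$ existed, the left side would equal $\rho'(\theta_0)\nu d+o(d)$ as $n\to\infty$. This would give $\rho'(\theta_0)\ge c/\sqrt\nu$ for every $\nu$, which is impossible. ∎

**(ii-g)** We can now finish the proofs. By (ii-d), (ii-e) and (ii-f), almost every point of $\Omega$ has rational $\rho$ and satisfies (G1).

In $\Omega_{\rm r}$, part (ii-b) then gives exactly two cycles, with multipliers $0$ and $\mu>1$. Outside $\Omega_{\rm r}$, (G1) makes every cycle hyperbolic for the homeomorphism $f$. Attracting and repelling cycles then alternate on $\Gamma$, so by Theorem 1 there is exactly one of each.

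Every cycle contains a clipped step, so the second eigenvalue of its Jacobian is $0$. Hence the attracting cycle $\mathcal C$ is asymptotically stable in the plane, and $\mathcal C_s$ is a saddle. An orbit on the invariant set can converge to $\mathcal C_s$ only by landing on it. Both cycles are hyperbolic and avoid $\Sigma$, so they persist under small changes of $(T,D)$, and Theorem 1 excludes any others. This proves Theorem 2.

The line $T=D=R$ lies in $\Omega_{\rm r}$. On it $\rho$ is rational outside a set of dimension zero, by (ii-d), and (G1) fails only on a countable set. For $R$ slightly above $1$, the values $S_1,S_2,S_3$ are positive, $S_4=1-R^2+R^3>1/R$, and $S_5=1-2R^3+R^4<0$. So $\rho=1/6$ there. As $R\to4$ we have $\theta\to0$, so $N\to\infty$, and $\rho\to0$ by (3). By continuity, $\rho$ takes every value in $(0,1/6]$. This proves Theorem 3(b).

In conclusion, the pair of limit cycles found in [2] is the typical outcome of the ultradiscrete Hopf bifurcation throughout $\Omega$. It does not disappear in the gaps between the known windows: for almost every parameter there it is present with a longer period. Parameters with no cycle do exist, but in the reset region they cannot be algebraic. Absorption in finite time is tied to condition (2), since outside $\Omega_{\rm r}$ the map is injective on the polygon. Outside $\Omega_{\rm r}$ we have proved only that the aperiodic parameters have measure zero; their Hausdorff dimension and arithmetic nature are left open.
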